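\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{Rq}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathbf B}
\newcommand{\G}{\mathbf G}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pf}{\noindent\textit{Proof. }}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
{\bf\Large Limiting spectral distribution of Gram matrices\\[3pt] associated with a single stationary sequence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Gram matrix obtained by cutting one trajectory of a square integrable stationary sequence into $n$ columns of length $N$, with $N/n\to c\in(0,\infty)$. With no assumption on the dependence, its empirical spectral distribution is almost surely asymptotic to that of a matrix whose columns are independent and Gaussian given the tail $\sigma$-algebra. Banna's almost sure limit theorem, known under a decay condition on the $\beta$-mixing coefficients, therefore holds for all centered square integrable functionals of a process with trivial tail. For ergodic sequences that are centered given the tail, we prove that the usual limit is attained if and only if each fixed diagonal of the Gram matrix estimates the corresponding covariance consistently. In this class, mixing in the sense of ergodic theory implies convergence in probability, but not almost sure convergence.
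\end{abstract}

\section{Introduction}

Let $\mathcal X_n$ be a random $N\times n$ matrix with $N/n\to c\in(0,\infty)$. When its entries are i.i.d., the limiting spectral distribution (LSD) of the Gram matrix $n^{-1}\mathcal X_n\mathcal X_n^\top$ is the law of Mar\v{c}enko and Pastur \cite{MaPa}. Independent columns with dependent coordinates were treated by Silverstein \cite{Si}, Bai and Zhou \cite{BZ} and Banna and Merlev\`ede \cite{BaMe}, among others. For columns that are independent copies of a stretch of a stationary sequence $(X_k)$, Merlev\`ede and Peligrad \cite{MePe} expressed the LSD through the spectral density, assuming only that
\begin{equation}\label{reg}
\E(X_0|\T)=0\quad\text{and}\quad \E(X_0X_k|\T)=\E(X_0X_k)\quad\text{a.s. for all }k,
\end{equation}
where $\T$ is the left tail $\sigma$-algebra.

If only one trajectory is observed, the columns are taken to be its consecutive stretches of length $N$. Pfaffel and Schlemm \cite{PfSc} found the LSD in this model for short memory linear processes. Banna \cite{Ba} proved almost sure convergence for every centered square integrable functional of a stationary sequence whose $\beta$-mixing coefficients satisfy
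\begin{equation}\label{rate}
\sum_{n\ge1}(\log n)^{3\alpha/2}n^{-1/2}\beta_n<\infty\quad\text{for some }\alpha>1.
\end{equation}
Under $\beta_n\to0$ alone she obtained the Gaussian approximation of the expected Stieltjes transform. The rate is used for concentration, since the columns are no longer independent.

Other results that allow dependence between all entries concern more special situations. Merlev\`ede, Peligrad and Peligrad \cite{MPP} obtained almost sure Gaussian approximations for martingale difference entries whose variances, given the remote past, are asymptotically nonrandom. Yaskov \cite{Ya1,Ya2} proved universality for certain dependent columns under concentration assumptions on quadratic forms, and a conditionally Gaussian comparison model appears in \cite{Ya1}. L\"owe and Schubert \cite{LS} studied symmetric matrices filled with one process having exponentially decaying correlations.

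In this paper we first remove \eqref{rate}, and $\beta$-mixing with it. Theorem \ref{univ} is an almost sure Gaussian approximation for every square integrable stationary sequence. It yields the conclusion of \cite{Ba} under \eqref{reg} (Theorem \ref{regular}). It is then natural to ask whether ergodicity, or at least mixing, would suffice. Neither does, even for bounded martingale differences. Theorem \ref{crit} gives the necessary and sufficient condition, for a class containing all ergodic sequences with $\E(X_0|\T)=0$.

The Gaussian approximation uses Lindeberg's method, following Chatterjee \cite{Ch}, with martingale blocks as in \cite{MPP,MePe}. We apply it along the trajectory and bound every error by an ergodic average or by a martingale with small increments. The criterion comes from the strict concavity of the log-determinant.

Recall that a stationary sequence with shift $T$ is \emph{mixing} if $\mathbb P(A\cap T^{-k}B)\to\mathbb P(A)\mathbb P(B)$ for all events $A,B$, and \emph{totally ergodic} if $T^d$ is ergodic for every $d\ge1$. One has (see \cite{Br})
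\[
\beta\text{-mixing}\Rightarrow\alpha\text{-mixing}\Rightarrow\text{trivial tail}\Rightarrow\text{mixing}\Rightarrow\text{totally ergodic}\Rightarrow\text{ergodic}.
\]

\noindent\textbf{Outline.} The results are stated in Section 2 and applied in Section 3. Sections 4 to 7 contain the proofs.

\smallskip
\noindent\textbf{Notation.} We write $[x]$ for the integer part and $\|\cdot\|_p$ for the $\mathbb L^p$-norm. The trace, Hilbert--Schmidt and operator norms of a matrix are $|A|_1$, $|A|_2$ and $|A|_\infty$. A scalar added to a matrix means a multiple of the identity. For a symmetric matrix $A$ of order $N$, $A_+$ is its positive part, $\mu_A$ is its empirical spectral measure, and $S_A(z)=N^{-1}\Tr(A-z)^{-1}$ is the Stieltjes transform of $\mu_A$. The spectral measure of a stationary sequence $(\psi_k)$ is the measure on $[0,2\pi)$ with Fourier coefficients $\E(\psi_0\psi_k)$.

\section{Results}

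Let $(\varepsilon_k)_{k\in\mathbb Z}$ be a strictly stationary sequence in a Polish space, realized as the coordinate process, and let $T$ be the shift. Set
\[
\F_k=\sigma(\varepsilon_j,\ j\le k),\qquad \T=\bigcap_k\F_k .
\]
For a measurable function $\psi$ of the whole sequence we write $\psi_k=\psi\circ T^k$. Since $\T$ is shift invariant, $\E(\psi_k|\T)=\E(\psi|\T)\circ T^k$.

Fix a real $X_0\in\mathbb L^2$ and let $X_k=X_0\circ T^k$. Every square integrable stationary sequence has this form, with $\varepsilon_k=X_k$. Throughout, $N=N(n)$ satisfies $N/n\to c\in(0,\infty)$, and
\[
\mathcal X_n=\big(X_{(j-1)N+a}\big)_{1\le a\le N,\,1\le j\le n},\qquad \B_n=\frac1n\mathcal X_n\mathcal X_n^\top .
\]

Put $m_k=\E(X_k|\T)$ and $Y_k=X_k-m_k$. Let $\mathcal M$ and $\mathcal Y$ be the matrices filled in the same way with $(m_k)$ and $(Y_k)$, and let $\mathbf m_j$ and $\mathbf Y_j$ be their columns. Take independent standard Gaussian vectors $\mathbf g_1,\dots,\mathbf g_n$ in $\mathbb R^N$, independent of $(\varepsilon_k)$, and define
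\[
\Sigma_j=\E(\mathbf Y_j\mathbf Y_j^\top|\T),\qquad
\G_n=\frac1n\sum_{j=1}^n(\mathbf m_j+\Sigma_j^{1/2}\mathbf g_j)(\mathbf m_j+\Sigma_j^{1/2}\mathbf g_j)^\top .
\]
We denote by $\E'$ the integration over auxiliary Gaussian variables only. The first theorem has no further hypothesis.

\begin{theo}\label{univ}
With probability one, for every $z\in\mathbb C\setminus[0,\infty)$,
\[
S_{\B_n}(z)-\E'S_{\G_n}(z)\to0\qquad\text{and}\qquad S_{\B_n}(z)-S_{\G_n}(z)\to0 .
\]
\end{theo}

The sequence $(Y_k)$ always has a spectral density $f$ (see Section \ref{first}). Let
\[
\gamma_k=\E(Y_0Y_k)=\int_0^{2\pi}e^{ik\theta}f(\theta)\,d\theta,\qquad
\Sigma=(\gamma_{a-b})_{a,b\le N},\qquad
\G_n^0=\frac1n\sum_{j=1}^n\Sigma^{1/2}\mathbf g_j\mathbf g_j^\top\Sigma^{1/2}.
\]
By Szeg\H{o}'s theorem for integrable symbols \cite{TZ}, $\mu_\Sigma$ converges weakly to the law of $2\pi f(\theta)$ with $\theta$ uniform. Silverstein's theorem \cite{Si} then says that $\mu_{\G_n^0}$ converges weakly, almost surely, to the nonrandom probability measure $\mu$ whose Stieltjes transform $S$ is determined on $\mathbb C^+$ by
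\begin{equation}\label{eq}
z=-\frac1{\underline S}+\frac c{2\pi}\int_0^{2\pi}\frac{2\pi f(\theta)}{1+2\pi f(\theta)\underline S}\,d\theta,
\qquad \underline S=-\frac{1-c}z+cS .
\end{equation}
Under \eqref{reg} we have $X_k=Y_k$ and $\G_n=\G_n^0$. Hence Theorem \ref{univ} gives the following extension of Theorem 2.3 of \cite{Ba}.

\begin{theo}\label{regular}
If \eqref{reg} holds, then $(X_k)$ has a spectral density $f$ and, almost surely, $\mu_{\B_n}$ converges weakly to the measure $\mu$ given by \eqref{eq}. This applies to every centered $X_0\in\mathbb L^2$ when $\T$ is trivial, and in particular when $(\varepsilon_k)$ is $\alpha$-mixing or $\beta$-mixing at an arbitrary rate.
\end{theo}

We now let the conditional covariances be random. Our assumption is
\begin{equation}\label{H}
(\varepsilon_k)\text{ is ergodic and the spectral measure of }(m_k)\text{ is singular.}
\end{equation}
Singularity refers to Lebesgue measure, and the case $m_0=0$ is included. Since $(m_k)$ and $(Y_k)$ are orthogonal, $f$ is then the density of the absolutely continuous part of the spectral measure of $(X_k)$. For $\psi\in\mathbb L^1$ set
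\[
\rho_n(\psi)=\frac1N\sum_{a=1}^N\Big|\frac1n\sum_{j=1}^n\psi_{(j-1)N+a}-\E\psi\Big| .
\]
When $m_0=0$, the quantity $\rho_n(Y_0Y_k)$ equals $N^{-1}\sum_a|(\B_n)_{a,a+k}-\gamma_k|$ up to $k$ negligible terms.

\begin{theo}\label{crit}
Under \eqref{H}, the following holds with probability one. First,
\begin{equation}\label{max}
\limsup_{n\to\infty}\frac1N\log\det(1+\B_n)\le\int\log(1+x)\,d\mu(x).
\end{equation}
Second, along every subsequence of the integers $n$, these assertions are equivalent:
\begin{itemize}
\item[(i)] $\mu_{\B_n}$ converges weakly to $\mu$;
\item[(ii)] $\rho_n(Y_0Y_k)\to0$ for every $k\ge0$;
\item[(iii)] $N^{-1}\log\det(1+\B_n)\to\int\log(1+x)\,d\mu(x)$.
\end{itemize}
\end{theo}

\begin{coro}\label{cor}
Assume \eqref{H}.
\begin{itemize}
\item[(a)] $\mu_{\B_n}\to\mu$ in probability if and only if $n^{-1}\sum_{j=1}^nY_{jN}Y_{jN+k}\to\gamma_k$ in $\mathbb L^1$ for every $k\ge0$.
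\item[(b)] If $(\varepsilon_k)$ is mixing, then $\mu_{\B_n}\to\mu$ in probability.
\item[(c)] If $(\varepsilon_k)$ is totally ergodic and $N=[cn]$, then almost surely $\mu_{\B_n}\to\mu$ along a (random) set of integers of density one.
\end{itemize}
\end{coro}

An example in Section 3 shows that (b) fails under total ergodicity. The next result shows that (b) needs a hypothesis on $(m_k)$, and that it cannot be improved to almost sure convergence.

\begin{prop}\label{counter}
Let $N=n$.
\begin{itemize}
\item[(a)] There is a stationary mixing sequence $(X_k)$ of centered uncorrelated signs for which $\mu_{\B_n}\to\delta_0$ in probability along a deterministic subsequence.
\item[(b)] There is a bounded stationary mixing sequence of martingale differences $(X_k)$ for which $\mu_{\B_n}$ converges in probability to the Mar\v{c}enko--Pastur law, but almost surely does not converge.
\end{itemize}
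\end{prop}

\begin{Rq}
We do not identify the LSD when the spectral measure of $(m_k)$ has an absolutely continuous part. Theorem \ref{univ} still applies, but it leaves $\mathcal M$ unchanged. By Proposition \ref{counter}(a), the covariances do not determine the answer in that case.
\end{Rq}

\section{Applications}

\subsection*{Markov chains}
A stationary aperiodic Harris recurrent chain is $\beta$-mixing \cite{Br}, so Theorem \ref{regular} covers all its centered square integrable functionals. Take for instance the kernel $(1-|x|)\delta_x+|x|\nu$ on $[-1,1]\setminus\{0\}$, with $\nu$ symmetric and atomless. In \cite{Ba}, almost sure convergence is obtained for odd observables bounded by $C|x|^{1/2}$, when $\nu$ has a density $O(|x|^a)$ with $a>1/2$. It now holds for every centered observable in $\mathbb L^2$, under the positive recurrence condition $\int|x|^{-1}d\nu<\infty$ alone.

\subsection*{Dynamical systems}
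A Kolmogorov automorphism of a standard probability space is isomorphic to the shift of a sequence with trivial tail, and the natural extension of an exact map is a Kolmogorov automorphism \cite{CFS}. For both kinds of maps, Theorem \ref{regular} applies to $X_k=h\circ T^k-\E h$ for every $h\in\mathbb L^2$. Neither regularity of $h$ nor uniform expansion is needed.

\subsection*{Quasi-periodic volatility}
Let $\alpha$ be irrational, let $\theta$ be uniform on $\mathbb R/\mathbb Z$, and let $(\chi_k)$ be i.i.d.\ symmetric signs independent of $\theta$. The sequence $\varepsilon_k=(\theta+k\alpha,\chi_k)$ is totally ergodic, and
\[
X_k=\chi_k\sqrt{1+\cos2\pi(\theta+k\alpha)}
\]
defines martingale differences of variance one. For $k\ge1$ we have $\E(X_0X_k|\T)=0$, so $\rho_n(X_0X_k)\to0$ a.s.\ by \eqref{rowmart} below. Summing a geometric series and using equidistribution gives
\[
\rho_n(X_0^2)=\Big(\frac2\pi+o(1)\Big)\Big|\frac{\sin\pi nN\alpha}{n\sin\pi N\alpha}\Big| .
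\]
Thus the Mar\v{c}enko--Pastur law holds exactly along the subsequences on which this ratio tends to zero. If $N=n$, Hurwitz's theorem provides infinitely many $n$ with $\operatorname{dist}(n\alpha,\mathbb Z)\le1/(2n)$, and for these the ratio has modulus at least $2/\pi$. For every irrational $\alpha$, the Mar\v{c}enko--Pastur law therefore fails along the full sequence, even in probability.

\section{Proof of Theorem \ref{univ}}

\subsection{A first approximation}\label{first}

We say that a bounded variable $U$ has \emph{range} $r\ge1$ if it is $\F_r$-measurable and $\E(U|\F_{-r})=0$. In that case
\begin{equation}\label{orth}
\E(U_sU_t|\F_{t-r})=U_s\E(U_t|\F_{t-r})=0\qquad\text{whenever }t-s\ge2r .
\end{equation}

\begin{lem}\label{approx}
Let $p\in\{1,2\}$ and let $\psi\in\mathbb L^p$ satisfy $\E(\psi|\T)=0$. For each $\eta>0$ there is a bounded $U$ of finite range with $\|\psi-U\|_p\le\eta$.
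\end{lem}
\pf Take a bounded $\psi'$ with $\|\psi-\psi'\|_p\le\eta/3$ and put $U=\E(\psi'|\F_r)-\E(\psi'|\F_{-r})$. As $r\to\infty$, the direct and reverse martingale theorems give $U\to\psi'-\E(\psi'|\T)$ in $\mathbb L^p$. This limit is within $2\eta/3$ of $\psi$. \eop

By \eqref{orth}, the spectral measure of such a sequence $(U_k)$ has a trigonometric polynomial as density. The spectral projection of $T$ on a Lebesgue null set thus annihilates every such $U$, and hence $Y_0$. This proves that $f$ exists.

Fix $z\in\mathbb C\setminus[0,\infty)$ and write $z=w^2$ with $\operatorname{Im}w>0$. Number the entries of a real $N\times n$ matrix $x$ as $x_1,\dots,x_{Nn}$, column after column. Then
\[
F(x):=S_{xx^\top/n}(z)=\frac{\Tr(H(x)-w)^{-1}}{2wN}+\frac{n-N}{2Nz},\qquad
H(x)=\frac1{\sqrt n}\begin{pmatrix}0&x\\x^\top&0\end{pmatrix}.
\]
The resolvent has norm at most $1/\operatorname{Im}w$, and $|\partial_tH|_1=2n^{-1/2}$. The resolvent identity therefore gives
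\begin{gather}
|\partial_{t_1}\cdots\partial_{t_k}F|\le Cn^{-1-k/2}\qquad(k=1,2,3),\label{der}\\
|F(x)-F(y)|\le Cn^{-3/2}|x-y|_1\le Cn^{-1}|x-y|_2 .\label{lip}
\end{gather}
In this section $C$ denotes constants depending only on $z$ and on the bounds for $N/n$.

Fix $\eta>0$, a bounded $U$ of range $r$ with $\|Y_0-U\|_2\le\eta$, and an integer $q\ge r$. In each column, select from the top $[N/(q^2+2q)]$ blocks of $q^2$ consecutive indices, each followed by a gap of $2q$ indices. Call all these blocks $I_1<\dots<I_K$. Let $\mathcal U_b$ be the matrix with entries $U_t\mathbf 1_{t\in I_b}$, and let $\mathcal U=\sum_b\mathcal U_b$.

Given $(\varepsilon_k)$, let $(\mathcal Z,\mathcal W)$ be a centered Gaussian pair of $N\times n$ matrices with the following law. The pairs of $j$-th columns, $1\le j\le n$, are independent. Each has as covariance matrix the conditional covariance matrix, given $\T$, of the pair of $j$-th columns of $(\mathcal Y,\mathcal U)$. This law is $\T$-measurable, and
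\[
\E'F(\mathcal M+\mathcal Z)=\E'S_{\G_n}(z),\qquad
\E'|\mathcal Z-\mathcal W|_2^2=\E\big(|\mathcal Y-\mathcal U|_2^2\,\big|\,\T\big).
\]
Moreover $\mathcal W=\sum_b\mathcal W_b$ with $\mathcal W_b$ supported on $I_b$. Given $(\varepsilon_k)$, the $\mathcal W_b$ are uncorrelated by \eqref{orth}, hence independent.

The limiting proportion of indices outside the blocks is at most $2/q$. We use \eqref{lip} and apply the ergodic theorem to $(Y_0-U)^2$ and to $\E((Y_0-U)^2|\T)$. Both ergodic limits have mean at most $\eta^2$, so
\begin{multline}\label{err1}
\E\limsup_n|F(\mathcal X_n)-F(\mathcal M+\mathcal U)|
+\E\limsup_n|\E'S_{\G_n}(z)-\E'F(\mathcal M+\mathcal W)|\\
\le C\big(\eta+\|U\|_\infty q^{-1/2}\big).
\end{multline}

\subsection{Approximation with a conditionally Gaussian matrix}

Let $\mathcal G_b=\F_{\min I_b-q}$, and let $\mathcal G_{K+1}$ be generated by the whole sequence $(\varepsilon_k)$. Because of the gaps, $\mathcal U_a$ is $\mathcal G_b$-measurable for $a<b$. Also $\E(\mathcal U_b|\mathcal G_b)=0$, since $q\ge r$. The random function
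\[
\phi_b(x)=\E'F\Big(\mathcal M+\sum_{a<b}\mathcal U_a+x+\sum_{a>b}\mathcal W_a\Big)
\]
is $\mathcal G_b$-measurable and satisfies \eqref{der}. By the independence of the Gaussian blocks,
\[
F(\mathcal M+\mathcal U)-\E'F(\mathcal M+\mathcal W)=\sum_{b=1}^K\Delta_b,
\qquad\Delta_b=\phi_b(\mathcal U_b)-\E'\phi_b(\mathcal W_b).
\]
Let $C'$ denote constants that may also depend on $q$ and $\|U\|_\infty$. The variable $\Delta_b$ is $\mathcal G_{b+1}$-measurable, and $|\Delta_b|\le C'n^{-3/2}$ by \eqref{der}. Since $K\le Nn$, Azuma's inequality for the real and imaginary parts gives
\[
\mathbb P\Big(\Big|\sum_b\big(\Delta_b-\E(\Delta_b|\mathcal G_b)\big)\Big|>x\Big)\le4\exp(-nx^2/C').
\]
By the Borel--Cantelli lemma, this sum tends to zero almost surely.

To estimate $\E(\Delta_b|\mathcal G_b)$, expand $\phi_b$ at $0$. The terms of order zero cancel and those of order one have conditional mean zero. Hence
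\[
\Big|\E(\Delta_b|\mathcal G_b)-\frac12\sum_{s,t\in I_b}\partial_s\partial_t\phi_b(0)
\big(\E(U_sU_t|\mathcal G_b)-\E(U_sU_t|\T)\big)\Big|\le C'n^{-5/2}.
\]
The terms with $|t-s|\ge2r$ vanish by \eqref{orth}. For each $s\in I_b$ we have $\mathcal G_b=\F_{s-l}$ with some $l\ge q$. Setting
\[
\delta^{(q)}=\sum_{k=0}^{2r-1}\sup_{l\ge q}\big|\E(U_0U_k|\F_{-l})-\E(U_0U_k|\T)\big|,
\]
we obtain
\[
\sum_b|\E(\Delta_b|\mathcal G_b)|\le\frac C{n^2}\sum_{s=1}^{Nn}\delta^{(q)}\circ T^s+C'n^{-1/2}.
\]
The ergodic theorem and \eqref{err1} now yield
\[
\E\limsup_n|S_{\B_n}(z)-\E'S_{\G_n}(z)|\le C\big(\eta+\|U\|_\infty q^{-1/2}+\E\delta^{(q)}\big).
\]
By reverse martingale convergence and boundedness, $\E\delta^{(q)}\to0$ as $q\to\infty$. Letting $q\to\infty$ and then $\eta\to0$ proves the first assertion for our fixed $z$.

Changing one column of $x$ changes $H(x)$, and hence its resolvent, by a matrix of rank at most two. It thus changes $F(x)$ by at most $C/n$. The bounded differences inequality for $\mathbf g_1,\dots,\mathbf g_n$ and the Borel--Cantelli lemma give $S_{\G_n}(z)-\E'S_{\G_n}(z)\to0$ a.s. Finally, Stieltjes transforms of probability measures on $[0,\infty)$ are locally equicontinuous off $[0,\infty)$, so it suffices to treat a countable dense set of $z$. \eop

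\section{Proof of Theorem \ref{crit}}

We assume \eqref{H}. The proof discards countably many null sets, none of which depends on the subsequence. For a probability measure $\nu$ on $[0,\infty)$ with finite mean and for $\lambda>0$, put
\begin{equation}\label{V}
V_\nu(\lambda)=\int\log(1+x/\lambda)\,d\nu(x)=\int_\lambda^\infty\big(y^{-1}-S_\nu(-y)\big)\,dy,
\end{equation}
and write $V_A$ for $V_{\mu_A}$. The last integrand lies between $0$ and $y^{-2}\int x\,d\nu$. So if two sequences of measures have bounded means and their Stieltjes transforms differ by $o(1)$, then their functions $V$ differ by $o(1)$. All the means below are almost surely bounded, by the ergodic theorem.

\subsection{Removing the conditional mean}

Let $\sigma$ be the spectral measure of $(m_k)$ and let $\eta>0$. Approximate the indicator of a Lebesgue null set carrying $\sigma$ by a trigonometric polynomial in $\mathbb L^2(\sigma+d\theta)$. This gives $h(\theta)=\sum_{|k|\le l}h_ke^{ik\theta}$ with
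\[
\int|1-h|^2d\sigma\le\eta^2,\qquad\sum_k|h_k|^2\le\eta^2 .
\]
Let $\mathcal M'$ be the matrix filled with $m'_t=\sum_kh_km_{t+k}$, and let $\mathsf H=(h_{b-a})_{a,b\le N}$. Then $\|m_0-m_0'\|_2\le\eta$ and $|\mathsf H|_2\le\eta\sqrt N$. The matrix $\mathcal M'-\mathsf H\mathcal M$ has at most $2l$ nonzero rows, and its Hilbert--Schmidt norm is almost surely $O(n)$. By the ergodic theorem,
\[
|\mathcal M|_1\le\sqrt N\,|\mathcal M-\mathcal M'|_2+O(n)+|\mathsf H|_2|\mathcal M|_2
\le\big(\eta+\eta\|m_0\|_2+o(1)\big)N\sqrt n .
\]
Thus $|\mathcal M|_1=o(n^{3/2})$ a.s. By \eqref{lip} and \eqref{V}, replacing $X_k$ by $Y_k$ affects no assertion of the theorem. From now on we assume $m_0=0$. Theorem \ref{univ} and the definition of $\mu$ then give, almost surely and for all $\lambda>0$,
\begin{equation}\label{VG}
V_{\B_n}(\lambda)-\E'V_{\G_n}(\lambda)\to0,\qquad\E'V_{\G_n^0}(\lambda)\to V_\mu(\lambda).
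\end{equation}

\subsection{The conditional covariance matrices}

Set $\bar\Sigma=n^{-1}\sum_j\Sigma_j$ and $d_n=N^{-1}|\bar\Sigma-\Sigma|_1$. By the ergodic theorem, $N^{-1}\Tr\bar\Sigma\to\gamma_0=N^{-1}\Tr\Sigma$ a.s.

\begin{lem}\label{cov}
With probability one, the following statements hold.
\begin{itemize}
\item[(a)] $\displaystyle\lim_{K\to\infty}\limsup_n\frac1{Nn}\sum_j\Tr(\Sigma_j-K)_+=0$. The same is true with every $\Sigma_j$ replaced by $\bar\Sigma$, or by $\Sigma$.
\item[(b)] For all $\lambda>0$, $\displaystyle\sup_{0\le\tau\le1}\frac1{Nn}\sum_j\big|\Tr(\Sigma_j-\Sigma)(\lambda+\tau\Sigma)^{-1}\big|\to0$.
\item[(c)] Along any subsequence, $d_n\to0$ if and only if assertion (ii) of Theorem \ref{crit} holds.
\end{itemize}
\end{lem}
\pf For rational $\eta\in(0,1]$ choose a bounded $U$ of range $r$ with $\|Y_0-U\|_2\le\eta$, and define $\Sigma_j^U,\bar\Sigma^U,\Sigma^U$ from $(U_k)$. By \eqref{orth}, their entries vanish at distance $2r$ or more from the diagonal, so their operator norms are at most $4r\|U\|_\infty^2$. For vectors, $|xx^\top-yy^\top|_1\le|x-y|_2(|x|_2+|y|_2)$. The Cauchy--Schwarz inequality and the ergodic theorem then give, with $C=2\|Y_0\|_2+1$,
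\begin{equation}\label{close}
\limsup_n\frac1{Nn}\sum_j|\Sigma_j-\Sigma_j^U|_1\le C\eta,\qquad\frac1N|\Sigma-\Sigma^U|_1\le C\eta .
\end{equation}

(a) If $A'\le K$, then $\Tr(A-K)_+=\max_{0\le P\le1}\Tr P(A-K)\le|A-A'|_1$. Now use \eqref{close}.

(b) By \eqref{close}, it suffices to prove the statement with $A_j=\Sigma_j^U-\Sigma^U$ in place of $\Sigma_j-\Sigma$, for each fixed $U$. The $A_j$ are bounded in operator norm. Take a second approximation $U'$, of accuracy $\eta'$, and a polynomial $P$ within $\eta'$ of $(\lambda+x)^{-1}$ on $[0,\sup_n|\Sigma^{U'}|_\infty]$. Uniformly in $\tau$,
\[
|(\lambda+\tau\Sigma)^{-1}-P(\tau\Sigma^{U'})|_1\le(C\lambda^{-2}+1)\eta'N .
\]
As $\eta'$ is arbitrary, it remains to show that $\sum_j|\Tr A_j(\Sigma^{U'})^k|=o(Nn)$ for each fixed $k\ge0$.

Apart from $O(1)$ bounded entries, $(\Sigma^{U'})^k$ is a banded Toeplitz matrix with coefficients independent of $N$. Hence
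\[
\Tr A_j(\Sigma^{U'})^k=\sum_{a=1}^N\psi_{(j-1)N+a}+O(1),
\]
where $\psi$ is a fixed linear combination of the bounded centered variables $\E(U_0U_i|\T)-\E(U_0U_i)$, $0\le i<2r$. Replacing $\psi$ by $l^{-1}\sum_{i=1}^l\psi_i$ changes this sum by at most $2l\|\psi\|_\infty$. So, by the ergodic theorem,
\[
\limsup_n\frac1{Nn}\sum_j\Big|\sum_{a=1}^N\psi_{(j-1)N+a}\Big|\le\Big\|\frac1l\sum_{i=1}^l\psi_i\Big\|_1 .
\]
The right side tends to zero as $l\to\infty$, by ergodicity.

(c) The map $\rho_n$ is a seminorm, and for $\psi\in\mathbb L^1$,
\begin{equation}\label{rho}
\E\rho_n(\psi)\le2\|\psi\|_1,\qquad\limsup_n\rho_n(\psi)\le2\|\psi\|_1\quad\text{a.s.}
\end{equation}
If $U$ is bounded of range $r$ and $N\ge2r$, each row $(U_{(j-1)N+a})_j$ consists of martingale differences. Azuma's inequality gives $\mathbb P(\rho_n(U)>x)\le2N\exp(-nx^2/(2\|U\|_\infty^2))$, so $\rho_n(U)\to0$ a.s. By Lemma \ref{approx} and \eqref{rho},
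\begin{equation}\label{rowmart}
\rho_n\big(\psi-\E(\psi|\T)\big)\to0\quad\text{a.s., for every }\psi\in\mathbb L^1 .
\end{equation}

Let $A=\bar\Sigma-\Sigma$, and let $A^{(k)}$ keep only the entries $(a,a+k)$ of $A$. Then $|A^{(k)}|_1=|A^{(-k)}|_1=\sum_a|A_{a,a+k}|$. For $k\ge0$, $N^{-1}|A^{(k)}|_1$ is $\rho_n(\E(Y_0Y_k|\T))$ with the last $k$ rows omitted. Those rows contribute $O(1/N)$ for a bounded variable, and hence $o(1)$ for an integrable one, by \eqref{rho}. With \eqref{rowmart}, this shows that (ii) is equivalent to
\begin{equation}\label{diag}
|A^{(k)}|_1=o(N)\quad\text{for every }k .
\end{equation}
Let $O_\theta$ be the diagonal unitary matrix with entries $e^{ia\theta}$. Since $A^{(k)}=(2\pi)^{-1}\int e^{ik\theta}O_\theta AO_\theta^*\,d\theta$, we have $|A^{(k)}|_1\le|A|_1$. Thus $d_n\to0$ implies \eqref{diag}.

Conversely, $A\mapsto\sum_{|k|<l}(1-|k|/l)A^{(k)}$ is a contraction for the trace norm, being the average of $O_\theta AO_\theta^*$ against the Fej\'er kernel. It moves the banded matrix $A^U=\bar\Sigma^U-\Sigma^U$ by at most $C_UN/l$, where $C_U$ depends only on $U$. Therefore
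\[
|A|_1\le\sum_{|k|<l}|A^{(k)}|_1+2|A-A^U|_1+C_UN/l .
\]
Under \eqref{diag}, this and \eqref{close} give $\limsup d_n\le4C\eta+C_U/l$. Let $l\to\infty$ and then $\eta\to0$. \eop

\subsection{A variational formula for the Gaussian matrix}

In this subsection the $\Sigma_j$ are regarded as deterministic. For $\lambda>0$ and $u\in\mathbb R^n$, set
\[
\Psi(u)=\frac1N\log\det\Big(1+\frac1{\lambda n}\sum_je^{u_j}\Sigma_j\Big)+\frac1N\sum_j(e^{u_j}-1-u_j).
\]
By the Cauchy--Binet formula, the determinant is a polynomial in the $e^{u_j}$ with nonnegative coefficients, so its logarithm is convex in $u$. Thus $\Psi$ is strictly convex and coercive. Let $u^*$ be its minimizer and $W_n(\lambda)=\Psi(u^*)$. We have
\begin{equation}\label{grad}
N\partial_j\Psi(u)=e^{u_j}\Big(1+\frac1n\Tr\Sigma_jP(u)\Big)-1,\qquad
P(u)=\Big(\lambda+\frac1n\sum_je^{u_j}\Sigma_j\Big)^{-1},
\end{equation}
and consequently
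\begin{equation}\label{cube}
-\log\Big(1+\frac{\Tr\Sigma_j}{\lambda n}\Big)\le u_j^*\le0 .
\end{equation}
The equations $\nabla\Psi=0$ are the known fixed point equations for columns with unequal covariances \cite{WCDS}. Log-determinant formulas of the following type appear in \cite{HLN}. We prove the version that we need.

\begin{lem}\label{var}
If the $\Sigma_j$ satisfy the first condition of Lemma \ref{cov}(a), then $\E'V_{\G_n}(\lambda)-W_n(\lambda)\to0$ for every $\lambda>0$.
\end{lem}
\pf Replace $\Sigma_j$ by $\Sigma_j-(\Sigma_j-K)_+$, and put $\eta=(Nn)^{-1}\sum_j\Tr(\Sigma_j-K)_+$. This changes $W_n$ by at most $\eta/\lambda$, because both minimizers are nonpositive. It changes $\E'V_{\G_n}$ by at most $(\eta/\lambda)^{1/2}$. This follows from the Hoffman--Wielandt inequality for singular values, since $s\mapsto\log(1+s^2/\lambda)$ is $\lambda^{-1/2}$-Lipschitz and $(\sqrt x-\sqrt K)^2\le x-K$ for $x\ge K$. We may thus assume $|\Sigma_j|_\infty\le K$. The estimates below are uniform in $j$ and locally uniform in $\lambda$.

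Let $\mathbf Z_j=\Sigma_j^{1/2}\mathbf g_j$ and $Q=(\G_n+\lambda)^{-1}$, and let $Q_j$ be the same resolvent without the $j$-th column. Then $|Q-Q_j|_1\le1/\lambda$. By the Efron--Stein inequality, $n^{-1}\Tr\Sigma_jQ$ has variance $O(1/n)$. Call its mean $\delta_j$. As $\operatorname{Var}(\mathbf g_j^\top A\mathbf g_j)\le2|A|_2^2$ for deterministic $A$, we get
\begin{equation}\label{quad}
n^{-1}\mathbf Z_j^\top Q_j\mathbf Z_j=\delta_j+O(n^{-1/2})\quad\text{in }\mathbb L^2 .
\end{equation}
Put $v_j=-\log(1+\delta_j)$ and $P=P(v)$. For a deterministic $A$ of bounded norm, the resolvent identity and the Sherman--Morrison formula give
\[
\Tr A(P-Q)=\sum_j\left(\frac{n^{-1}\mathbf Z_j^\top Q_jAP\mathbf Z_j}{1+n^{-1}\mathbf Z_j^\top Q_j\mathbf Z_j}
-\frac{n^{-1}\Tr\Sigma_jQAP}{1+\delta_j}\right).
\]
The first numerator is bounded in $\mathbb L^2$, and the means of the two numerators differ by $O(1/n)$. By \eqref{quad}, each summand has mean $O(n^{-1/2})$. Hence
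\begin{equation}\label{equiv}
N^{-1}\Tr A(P(v)-\E'Q)=O(n^{-1/2}).
\end{equation}

Taking $A=\Sigma_j$ and using \eqref{grad}, we find $N\partial_j\Psi(v)=O(n^{-1/2})$, so $N|\nabla\Psi(v)|_2=O(1)$. Both $v$ and $u^*$ lie in a cube $[-C,0]^n$, on which the Hessian of $N\Psi$ is at least $e^{-C}$. Thus $|v-u^*|_2=O(1)$, and $|P(v)-P(u^*)|_\infty=O(n^{-1/2})$.

The minimizer is smooth in $\lambda$, by the implicit function theorem. Since $\nabla\Psi(u^*)=0$, it follows from \eqref{equiv} with $A=1$ that
\[
\frac d{d\lambda}\big(W_n(\lambda)-\E'V_{\G_n}(\lambda)\big)=\frac1N\Tr\big(P(u^*)-\E'Q\big)=O(n^{-1/2}).
\]
For $\Lambda>\lambda$, both $W_n(\Lambda)$ and $\E'V_{\G_n}(\Lambda)$ lie in $[0,K/\Lambda]$. Integrate over $[\lambda,\Lambda]$, let $n\to\infty$, and then let $\Lambda\to\infty$. \eop

\subsection{Comparison with constant covariances}

Fix a sample point for which all the preceding almost sure statements hold, and fix $\lambda>0$. Let $W_n^0$ be the minimum of $\Psi$ when all the $\Sigma_j$ are replaced by $\Sigma$. By symmetry and uniqueness, the minimizer is then $v=(\log\tau,\dots,\log\tau)$. By \eqref{grad} and \eqref{cube}, $\tau=\tau_n\le1$ is bounded away from zero and
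\begin{equation}\label{tau}
\tau\big(1+n^{-1}\Tr\Sigma R\big)=1,\qquad R=(\lambda+\tau\Sigma)^{-1}.
\end{equation}
From now on $\Psi$ refers to the actual matrices $\Sigma_j$. Lemma \ref{var} and \eqref{VG} give
\begin{equation}\label{WW}
V_{\B_n}(\lambda)=W_n+o(1),\qquad W_n^0=V_\mu(\lambda)+o(1).
\end{equation}
Put $M=R^{1/2}(\lambda+\tau\bar\Sigma)R^{1/2}$. Then $\Psi(v)-W_n^0=N^{-1}\Tr\log M$, while $\Tr(M-1)=\tau\Tr(\bar\Sigma-\Sigma)R=o(N)$ by Lemma \ref{cov}(b). As $W_n\le\Psi(v)$, we obtain
\begin{equation}\label{gap}
V_{\B_n}(\lambda)\le V_\mu(\lambda)-\mathcal E_n+o(1),\qquad
\mathcal E_n=\frac1N\Tr(M-1-\log M)\ge0 .
\end{equation}
For $\lambda=1$ this proves \eqref{max}. In the rest of the proof, limits are taken along the given subsequence.

\medskip
\noindent\emph{(i) implies (iii).} This follows from \eqref{V}.

\medskip
\noindent\emph{(iii) implies (ii).} Take $\lambda=1$. By \eqref{gap}, $\mathcal E_n\to0$. Let $J=(1-M)_+$, so that $0\le J\le1$. The inequality $(1-x)_+^2\le2(x-1-\log x)$ gives $\Tr J\le N\sqrt{2\mathcal E_n}=o(N)$. Since
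\[
\tau(\Sigma-\bar\Sigma)=R^{-1/2}(1-M)R^{-1/2}\le R^{-1/2}JR^{-1/2},
\]
we have, for every $K>0$,
\[
\tau\Tr(\Sigma-\bar\Sigma)_+\le\Tr J(1+\tau\Sigma)\le(1+K)\Tr J+\Tr(\Sigma-K)_+ .
\]
By Lemma \ref{cov}(a), $\Tr(\Sigma-\bar\Sigma)_+=o(N)$. Hence $Nd_n=2\Tr(\Sigma-\bar\Sigma)_++\Tr(\bar\Sigma-\Sigma)=o(N)$, and Lemma \ref{cov}(c) gives (ii).

\medskip
\noindent\emph{(ii) implies (i).} Now $d_n\to0$, and $\lambda>0$ is arbitrary. First, $|\Psi(v)-W_n^0|\le d_n/\lambda\to0$. Let $\bar R=(\lambda+\tau\bar\Sigma)^{-1}$ and $\Delta=((\bar R-R)^2)^{1/2}$. Then $|\Delta|_\infty\le1/\lambda$ and $\Tr\Delta\le Nd_n/\lambda^2$. By \eqref{grad} and \eqref{tau},
\[
\sum_j|\partial_j\Psi(v)|\le\frac1{Nn}\sum_j|\Tr(\Sigma_j-\Sigma)R|+\frac1N\Tr\bar\Sigma\Delta .
\]
Moreover $\Tr\bar\Sigma\Delta\le K\Tr\Delta+\lambda^{-1}\Tr(\bar\Sigma-K)_+$ for every $K>0$. By Lemma \ref{cov}(a) and (b), $\sum_j|\partial_j\Psi(v)|\to0$.

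Fix $L>0$ and put $u'_j=\max(u^*_j,-L)\in[-L,0]$. The function $e^u-1-u$ decreases on $(-\infty,0]$, and $0\le e^{u_j'}-e^{u_j^*}\le e^{-L}$. Together with the convexity of $\Psi$, this gives
\[
W_n+\frac{e^{-L}}{\lambda N}\Tr\bar\Sigma\ \ge\ \Psi(u')\ \ge\ \Psi(v)-(L+|\log\tau|)\sum_j|\partial_j\Psi(v)| .
\]
Let $n\to\infty$ and then $L\to\infty$. Since $W_n\le\Psi(v)$, we get $W_n-\Psi(v)\to0$. By \eqref{WW}, $V_{\B_n}(\lambda)\to V_\mu(\lambda)$ for every $\lambda>0$.

The measures $\mu_{\B_n}$ have bounded means, so they are tight, and any weak limit point $\nu$ satisfies $V_\nu=V_\mu$. By \eqref{V}, $S_\nu=S_\mu$ on $(-\infty,0)$, whence $\nu=\mu$. \eop

\section{Proof of Corollary \ref{cor}}

(a) By Theorem \ref{crit} and the subsequence characterization of convergence in probability, $\mu_{\B_n}\to\mu$ in probability if and only if each $\rho_n(Y_0Y_k)$ tends to zero in probability. For $\psi\in\mathbb L^1$ the variables $\rho_n(\psi)$ are uniformly integrable, by \eqref{rho} and approximation by bounded variables. It remains to note that, by stationarity,
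\[
\E\rho_n(\psi)=\Big\|\frac1n\sum_{j=1}^n\psi_{jN}-\E\psi\Big\|_1 .
\]

(b) For bounded $\psi$, the square of the last norm is at most $n^{-1}\operatorname{Var}\psi+\sup_{l\ge N}|\operatorname{Cov}(\psi_0,\psi_l)|$. This tends to zero under mixing. By \eqref{rho}, $\E\rho_n(\psi)\to0$ for all $\psi\in\mathbb L^1$.

(c) We claim that, for $\psi\in\mathbb L^1$, the Ces\`aro means of $\rho_n(\psi)$ tend to zero almost surely. By \eqref{rho} we may assume $|\psi|\le1$ and $\E\psi=0$. For a large integer $J$, set $L=[cJ]J$ and
\[
\Theta(\theta)=\frac1L\sum_{t=1}^L\psi_te^{2\pi it\theta},\qquad
w_d=\sum_{1\le r\le d,\ \gcd(r,d)=1}|\Theta(r/d)|^2 .
\]
The large sieve inequality \cite{Mo} states that $\sum_{d\le D}w_d\le(L+D^2)L^{-2}\sum_{t\le L}\psi_t^2$. Hence $\sum_{d\le2cJ}w_d=O(1)$. For each fixed $d$, the ergodic theorem for $T^d$ gives $w_d\to0$ a.s.\ as $J\to\infty$. It follows that $\sum_{d\le2cJ}w_d/d\to0$ a.s.

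Fix $\eta\in(0,1)$ and let $J\le n\le(1+\eta)J$. For $1\le a\le N$, let $b_a$ be the sum of the $\psi_t$ with $1\le t\le L$ and $t\equiv a\pmod N$. By the Cauchy--Schwarz inequality and Parseval's identity on $\mathbb Z/N\mathbb Z$,
\[
\rho_n(\psi)\le\frac1L\sum_a|b_a|+\frac{Nn-L}{Nn}\le\Big(\sum_{d|N}w_d\Big)^{1/2}+2\eta+o(1).
\]
A given $d$ divides $N=[cn]$ for $O(1+J/d)$ of these $n$. Therefore $\sum_n\sum_{d|N}w_d=o(J)$, and the average of $\rho_n(\psi)$ over $[J,(1+\eta)J]$ is at most $2\eta+o(1)$. Partitioning the integers into such intervals and letting $\eta\to0$ proves the claim.

The sequence $\sum_{k\ge0}2^{-k}\min(1,\rho_n(Y_0Y_k))$ thus has Ces\`aro limit zero, so it tends to zero along a set of density one. Theorem \ref{crit} applies along this set. \eop

\section{Proof of Proposition \ref{counter}}

Both examples come from one sequence of signs. At infinitely many scales it is periodic up to sign, and the randomness of the periods makes it mixing.

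\subsection{The construction}

We define laws $\mathbb P_i$ of stationary sequences $(\xi_t)$ of uncorrelated signs, invariant under $\xi\mapsto-\xi$, and integers $D_i$ such that
\begin{equation}\label{dep}
|\mathbb P_i(A\cap B)-\mathbb P_i(A)\mathbb P_i(B)|\le2^{-i}
\quad\text{for }A\in\sigma(\xi_t,\,t\le0),\ B\in\sigma(\xi_t,\,t\ge D_i).
\end{equation}
Let $\mathbb P_0$ be the law of i.i.d.\ symmetric signs, and $D_0=1$. Given $\mathbb P_{i-1}$, choose an integer $Q=Q_i\ge2^iD_{i-1}$ such that $[Q,2Q]$ contains at least $2^iD_{i-1}$ primes. Attach to each site $s\in\mathbb Z$ the following objects, all independent:
\begin{itemize}
\item a mark, present with probability $Q^{-7}$;
\item a prime $p_s$, uniform among the primes of $[Q,2Q]$;
\item a sequence $\zeta^s$ with law $\mathbb P_{i-1}$, and i.i.d.\ symmetric signs $(\kappa^s_j)_{j\ge0}$.
\end{itemize}
For $t\in\mathbb Z$, let $s$ be the last marked site with $s\le t$. Write $t-s=jp_sQ^2+h$ with $0\le h<p_sQ^2$, and put $\xi_t=\kappa_j^s\zeta^s_h$. Call $t$ a \emph{cut} if $h=0$. Let $\mathbb P_i$ be the law of $(\xi_t)$, and $D_i=Q^8$.

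This law is stationary and symmetric. Two distinct coordinates either carry independent signs $\kappa$, or carry the same one and read distinct coordinates of one $\zeta^s$. In both cases they are uncorrelated. The intersection of $B$ with the event that $(0,D_i]$ contains a mark is independent of $A$. The complement of that event has probability at most $e^{-Q}\le2^{-i}$, which proves \eqref{dep}.

A given site is a cut with probability
\[
\E\sum_{j\ge0}Q^{-7}(1-Q^{-7})^{jp_0Q^2}\le Q^{-7}+Q^{-3}\le Q^{-1}.
\]
Given the marks, the primes and the signs $\kappa$, the coordinates in an interval without cuts have the same law as under $\mathbb P_{i-1}$. So $|\mathbb P_i(A)-\mathbb P_{i-1}(A)|\le w/Q_i$ if $A$ depends on $w$ consecutive coordinates. Hence $\mathbb P_i$ converges weakly to the law $\mathbb P$ of a stationary sequence of centered uncorrelated signs, and for such $A$,
\begin{equation}\label{tv}
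|\mathbb P(A)-\mathbb P_i(A)|\le\sum_{j>i}w/Q_j\le2^{-i}w/D_i .
\end{equation}

\subsection{Mixing}

Let $A$ and $B$ depend on $\xi_1,\dots,\xi_w$. For large $l$, define $i$ by $D_{i-1}+w<l\le D_i+w$. Then $i\to\infty$ as $l\to\infty$. By \eqref{tv}, it suffices to prove that
\begin{equation}\label{mix}
\mathbb P_i(A\cap T^{-l}B)-\mathbb P_{i-1}(A)\mathbb P_{i-1}(B)\to0 .
\end{equation}
Condition on the marks, the primes and the signs $\kappa$. Outside an event of probability at most $2w/Q_i$, neither $[1,w]$ nor $[l+1,l+w]$ contains a cut. If these two windows follow different marks, they are conditionally independent. Otherwise they read two windows of the same $\zeta^s$, at a displacement congruent to $l$ modulo $p_s$. Then \eqref{dep} for $\mathbb P_{i-1}$ applies, unless $p_s$ divides $l+h$ for some $|h|\le D_{i-1}+w$.

For large $i$, each such $l+h$ lies in $[1,Q_i^9)$, so it has at most eight prime divisors in $[Q_i,2Q_i]$. The exceptional event thus has probability at most
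\[
\frac{8(2D_{i-1}+2w+1)}{2^iD_{i-1}}\to0 .
\]
This proves \eqref{mix}, so $\mathbb P$ is mixing.

\subsection{Failure of the limit theorem}

Write $Q=Q_i$. In the $i$-th step of the construction, $[1,5Q^6]$ contains no mark with probability at least $1-5/Q$. In that case let $s$ be the preceding mark. The sequence then has two properties.
\begin{itemize}
\item[(1)] For $n=Q^2$, the $n\times n$ matrix filled with $(\xi_t)$ has rank at most $4Q$. Indeed, at most $Q+1$ columns contain a cut. Each other column is determined up to sign by its index modulo $p_s\le2Q$.
\item[(2)] For some $n\in[Q^3,2Q^3]$, the $n\times n$ matrix filled with $(\xi_t\xi_{t+1})$ has at least $n-1$ constant rows. Indeed, take $n=p_sQ^2$. Then $\xi_t\xi_{t+1}$ depends only on $t$ modulo $n$, except in the one residue class for which $t+1$ is a cut.
\end{itemize}
Let $E_i$ be the event that (1) and (2) hold. It depends only on $\xi_1,\dots,\xi_{5Q^6}$, so $\mathbb P(E_i)\to1$ by \eqref{tv}.

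For (a), take $X_t=\xi_t$. On $E_i$ we have $\mu_{\B_n}(\{0\})\ge1-4/Q_i$ for $n=Q_i^2$.

For (b), let $(\chi_t)$ be i.i.d.\ symmetric signs independent of $(\xi_t)$, and take
\[
\varepsilon_t=X_t=\chi_t(1+\xi_t\xi_{t+1})/\sqrt2 .
\]
These are bounded martingale differences of variance one. They form a mixing sequence, as a factor of a product of two mixing systems. By Corollary \ref{cor}(b), $\mu_{\B_n}$ converges in probability to the Mar\v{c}enko--Pastur law $\mu$.

On the other hand, $X_t^2=1+\xi_t\xi_{t+1}$, and almost surely infinitely many $E_i$ occur. By (2), $\rho_n(X_0^2)\ge1-1/n$ for infinitely many $n$. By Theorem \ref{crit}, almost surely $\mu_{\B_n}$ does not converge to $\mu$. It has no other limit, since a subsequence converges to $\mu$ almost surely. \eop

\end{document}
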